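\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\mathbb Z^d}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Immunity threshold of the CPDE]{How far below the percolation threshold can the contact process on dynamic edges survive?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the contact process on a dynamical percolation with density $p$ and update speed $v$. Let $p_1$ be the density above which, at every speed, a large enough infection rate allows survival. Deshayes and Marchand proved that $p_1<p_c$ on $\Zd$. We show that $p_1<\frac23p_c$ in every dimension $d\ge2$, and that $p_1/p_c$ converges, as $d\to\infty$, to an explicit constant $c_*=0.4076\ldots$ More generally, we give an explicit lower bound on the boundary of the immunity zone, and prove that it is asymptotically exact in high dimension, uniformly in $v$. We also show that $p_1\le\kappa p_c$ on every infinite, connected, locally finite graph, with a universal constant $\kappa<1$.
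\end{abstract}

\subjclass[2020]{60K35, 82B43.}
\keywords{Contact process, dynamical percolation, immunity, high dimension}

\maketitle

\section{Introduction}

In the contact process of Harris~\cite{Harris}, an infected site of a graph recovers at rate $1$ and passes the infection to each neighbor at rate $\lambda$. On a fixed infinite connected graph, survival is always possible for large $\lambda$. This can fail when the graph moves. Linker and Remenik~\cite{LR} let the edges evolve according to a stationary dynamical percolation, with density $p$ and speed $v$. They found an \emph{immunity zone} of pairs $(p,v)$ for which extinction is certain at all infection rates. The supremum of the densities in this zone is denoted by $p_1$.

It is natural to compare $p_1$ with the threshold $p_c$ of static bond percolation. On $\Z$ one has $p_1<1=p_c$~\cite{LR}. On $\Zd$ with $d\ge2$, Hil\'ario, Ungaretti, Valesin and Vares~\cite{HUVV} obtained $p_1\le p_c$, and Deshayes and Marchand~\cite{DM} obtained $p_1<p_c$. The latter proof goes through an enhancement argument. It does not estimate the gap, and it leaves open the possibility that $p_1/p_c$ tends to $1$ with the dimension.

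In this paper, we measure the gap. We prove that $p_1/p_c<2/3$ for all $d\ge2$, and we compute the limit of this ratio, together with the limiting shape of the whole immunity zone. We also show that a uniform gap exists on all graphs, with no assumption of symmetry and no bound on the degrees.

\section{Model and results}

\subsection{Model}
Let $G$ be an infinite, connected, locally finite simple graph with a root $o$, and let $p_c(G)$ be its bond percolation threshold. Fix $p\in(0,1)$ and $v,\lambda>0$. Throughout the paper,
\[
q=1-p,\qquad \rho=p/q.
\]
All the Poisson processes and initial states below are independent.

\medskip\noindent
\textbf{Environment.} At time $0$, each edge is \emph{available} with probability $p$. It then receives opening marks at rate $vp$, which make it available, and closing marks at rate $vq$, which make it unavailable. This environment is stationary.

\medskip\noindent
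\textbf{Infection.} Each site receives recovery marks at rate $1$, and each edge receives infection marks at rate $\lambda$. An infection mark is \emph{valid} if its edge is available at that time. An \emph{infection path} moves forward in time, avoids the recovery marks, and crosses finitely many edges, in either direction, at valid marks. The infected set $\eta_t$ consists of the sites $y$ such that an infection path goes from $(o,0)$ to $(y,t)$. This is the contact process on dynamic edges, $\mathrm{CPDE}(p,v,\lambda)$. It \emph{survives} if $\eta_t\neq\emptyset$ for all $t$. We set
\begin{gather*}
\lambda_0(p,v)=\inf\{\lambda>0:\ \P(\text{survival})>0\},\\
p_0(v,G)=\inf\{p:\ \lambda_0(p,v)<\infty\},\qquad p_1(G)=\sup_{v>0}p_0(v,G).
\end{gather*}
The curve $v\mapsto p_0(v,G)$ is the boundary of the immunity zone. For $G=\Zd$, we write $p_0(v,d)$, $p_1(d)$ and $p_c(d)$.

To prove survival, it is enough to infect infinitely many sites. Indeed, let $x_n$ be the first infected site at distance $n$ from $o$. This site and its infection time depend only on the edges and on the recovery marks at distance less than $n$ from $o$. Hence the durations of the first infections of $x_1,x_2,\dots$ are independent exponential variables, and they are almost surely unbounded.

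\subsection{Previous results}
By~\cite{LR,DM}, we have $0<p_1(d)<p_c(d)$ for every $d$. We will use two more facts from~\cite[Propositions 2.1 and 2.2, Section 2.3]{LR}:
\begin{equation}\label{LRfacts}
v\mapsto p_0(v,d)\text{ is non-increasing},\qquad p_0(v,d)\le\lambda_c(d)/v.
\end{equation}
Here $\lambda_c(d)$ is the critical rate of the standard contact process on $\Zd$. As $d\to\infty$, the rate $\lambda_c(d)$ is equivalent to $1/(2d)$~\cite{Griffeath}, and so are the bond and site percolation thresholds of $\Zd$~\cite{Kesten}.

For the standard contact process on an arbitrary graph, Jahnel, L\"uchtrath and M\"onch~\cite{JLM} recently proved that $\lambda_c(G)\le20\,p_c(G)$ when $p_c(G)<1/2$. Their method is the starting point of our Section~\ref{SEC:graphs}.

\subsection{Results and sketch of proofs}
Let $N_c$ be a Poisson variable with mean $c>0$, and set
\[
\Sigma(c)=\sum_{k\ge0}\frac{\P(N_c\ge k)^2}{\P(N_c=k)}=1+2c+\sum_{k\ge0}\frac{\P(N_c>k)^2}{\P(N_c=k)}.
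\]
Both $\P(N_c>k)$ and $\P(N_c>k)/\P(N_c=k)$ increase with $c$. So $\Sigma$ is continuous and increasing, with $\Sigma(0+)=1$. For $v\ge0$, we define $c(v)\in(0,1/2)$ as the unique solution of
\[
\Sigma(c)+v\,c\,e^c=2,
\]
and we put $c_*=c(0)=0.4076\ldots$

\begin{theorem}\label{TH:main}
For every $d\ge2$,
\[
\frac{c_*}{2d}\le p_1(d)<\frac23\,p_c(d).
\]
Moreover, $p_1(d)/p_c(d)\to c_*$ as $d\to\infty$.
\end{theorem}

The lower bound and the limit come from a statement about the whole immunity zone.

\begin{theorem}\label{TH:curve}
For every $d\ge2$ and every $v>0$, we have $p_0(v,d)\ge c(v)/(2d)$. Moreover,
\[
\lim_{d\to\infty}\ \sup_{v>0}\ \frac{2d\,p_0(v,d)}{c(v)}=1.
\]
\end{theorem}

Our last result does not use the lattice structure.

\begin{theorem}\label{TH:graphs}
For every infinite, connected, locally finite graph $G$,
\begin{equation}\label{universal}
\bigl(1-p_1(G)\bigr)^{1+e^{-2}}\ge1-p_c(G).
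\end{equation}
Moreover, there is a constant $\kappa<1$ such that $p_1(G)\le\kappa\,p_c(G)$ for all these graphs. In particular, $p_1(G)<p_c(G)$ as soon as $p_c(G)>0$.
\end{theorem}

The constants $c_*$ and $c(v)$ are optimal. We do not claim this for $2/3$, nor for the exponent in~\eqref{universal}. By Theorem~\ref{TH:main}, that exponent cannot exceed $1/c_*=2.45\ldots$, and we do not know whether this value can be reached.

In Section~\ref{SEC:warm}, we prove the bound $\frac23p_c(d)$. We borrow from~\cite{DM} the idea that a site keeps the infection, with the help of its parent, while the edge between them is available. We use this at every site and in every direction. A direct comparison, in the manner of Kuulasmaa~\cite{Kuulasmaa}, then replaces the enhancement argument.

In Section~\ref{SEC:graphs}, we prove Theorem~\ref{TH:graphs}. The comparison of Section~\ref{SEC:warm} degenerates at sites of large degree, so we now allow reinfections. In~\cite{JLM}, survival is deduced from the superharmonicity of $\eta\mapsto\E[4^{-|\eta\cap K|}]$, where $K$ is an auxiliary percolation cluster. For small $v$, a lone infected site is worth almost nothing. We therefore replace $|\eta\cap K|$ by a count of the available edges that hold the infection. We also let the law of $K$ depend on what is known about the environment.

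In Section~\ref{SEC:curve}, we prove Theorem~\ref{TH:curve}. When $\lambda=\infty$, only isolated sites can recover. In high dimension, the number of available edges at a site behaves as an $M/M/\infty$ queue. We weight each infected site by the mean number of edges that it will acquire before recovering. The drift of the total weight changes sign exactly at $c(v)$.

\section{Warm up: two thirds of the percolation threshold}\label{SEC:warm}

In this section, $G=\Zd$ and $n=2d-1$. We fix $v>0$ and we show that $\lambda_0(p,v)<\infty$ whenever
\begin{equation}\label{criterion}
\frac{q^n}{1+n\rho}<(1-p_c(d))^n.
\end{equation}
Assume~\eqref{criterion}. As $(1+m\rho)^{1/m}$ decreases with $m$, we can choose $r>p_c(d)$ and $\epsilon>0$ such that
\begin{equation}\label{zero}
\forall m\in\{1,\dots,n\}\qquad\frac{q^m}{1+m\rho}+\epsilon\le(1-r)^m.
\end{equation}

\subsection*{First step}
We explore a set of infected sites, with two parameters $T$ and $J$ to be chosen below. We keep a set $U$ of undiscovered sites and a finite set $S$ of sites waiting for treatment. Each $y\in S$ has a parent and a time $t_y$ at which it is infected.

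We condition on the following event, which has positive probability: $o$ has no recovery mark in $[0,2T]$, and each edge $\{o,y\}$ has its first valid mark at some time $t_y\le T$. Initially, $S$ is the set of neighbors of $o$, their parent is $o$, and $U$ is the complement of $S\cup\{o\}$.

To treat a site $y\in S$ with parent $x$, we remove it from $S$. We reveal the recovery marks of $y$, and the edge $\{x,y\}$ after time $t_y$. For each neighbor $z\in U$ of $y$, we reveal the edge $\{y,z\}$ from time $t_y$ until its next valid mark, at time $t_{yz}$. We move $z$ from $U$ to $S$, with parent $y$ and $t_z=t_{yz}$, if
\begin{itemize}
\item $t_{yz}\le t_y+T$, and $y$ has at most $J$ recovery marks in $[t_y,t_y+2T]$;
\item some infection path goes from $(y,t_y)$ to $(y,t_{yz})$ inside $\{x,y\}$.
\end{itemize}
Let $Z$ be the set of moved sites.

Condition on everything revealed before the treatment of $y$. The recovery marks of $x$ are known, and at most $J$ of them lie in $[t_y,t_y+T]$. The edge $\{x,y\}$ starts afresh at time $t_y$ from the available state. The recovery marks of $y$ and the edges $\{y,z\}$, $z\in U$, have never been examined. Let $\sigma$ be the delay after $t_y$ until $\{x,y\}$ closes, and let $\sigma_z\ge0$ be the delay until $\{y,z\}$ is available. For any set $I\subset U$ of $m$ neighbors of $y$,
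\begin{equation}\label{race}
\P(\forall z\in I,\ \sigma_z>\sigma)=q^m\,\frac{vq}{vq+mvp}=\frac{q^m}{1+m\rho}.
\end{equation}

We now choose $T$, $J$, $\delta>0$ and $\lambda$, in this order, so that each of the following events has conditional probability at least $1-\epsilon/4$, whatever the past:
\begin{enumerate}[label=(\roman*)]
\item $\sigma\le T$;
\item $y$ has at most $J$ recovery marks in $[t_y,t_y+2T]$;
\item $|\sigma-\sigma_z|>\delta$ for all $z$, and each recovery mark of $y$ in $[t_y,t_y+T]$ is at distance more than $2\delta$ from $t_y$, from the times $t_y+\sigma_z$, and from the other recovery marks of $x$ and $y$ in this interval;
\item $t_{yz}<t_y+\sigma_z+\delta$ for all $z$, and for each recovery mark $u$ of $y$ in $[t_y,t_y+T]$, the edge $\{x,y\}$ has infection marks in $(u-\delta,u)$ and in $(u,u+\delta)$.
\end{enumerate}
On these events, $\sigma_z<\sigma$ implies $z\in Z$. Indeed, $t_{yz}<t_y+\sigma$, and the infection can step to $x$ just before each recovery of $y$ and come back just after it. With~\eqref{zero} and~\eqref{race}, we obtain, for every set $I\subset U$ of neighbors of $y$,
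\begin{equation}\label{compare}
\P(Z\cap I=\emptyset\mid\text{past})\le(1-r)^{|I|}.
\end{equation}

\subsection*{Second step}
Take an independent bond percolation with parameter $r$. Let $F(S,U)$ be the probability that some infinite open self-avoiding path starts in $S$ and has all its other sites in $U$. We claim that $F(S,U)$ is a submartingale along the exploration.

Consider the treatment of $y$, and condition on the percolation on the edges that do not contain $y$. If a suitable path starts from $S\setminus\{y\}$, there is still one after the treatment: we cut it at its last visit to $Z$, if any. Otherwise, let $I$ be the set of neighbors of $y$ that are connected to infinity inside $U$. Before the treatment, a suitable path exists with probability $1-(1-r)^{|I|}$. After the treatment, one exists as soon as $Z\cap I\ne\emptyset$. So~\eqref{compare} proves the claim.

Initially $F>0$, because $r>p_c(d)$, whereas $F(\emptyset,U)=0$. Hence, with positive probability, the exploration never stops. This proves that $\lambda_0(p,v)<\infty$.

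\subsection*{Third step}
It remains to check~\eqref{criterion} for $p=\frac23p_c(d)$. We first note that
\begin{equation}\label{pcbound}
p_c(d)\le u:=\frac3{2(d+1)}.
\end{equation}
For $d\le3$, this follows from $p_c(2)=1/2$ and $p_c(3)\le0.3473$, see~\cite{GPS}. For $d=a+b$, percolation with parameter $u$ occurs on $\Zd$ if it occurs on $\Z^2$ with horizontal and vertical parameters $1-(1-u)^a$ and $1-(1-u)^b$~\cite[Proposition 1]{GPS}. This is the case when $(1-u)^a+(1-u)^b<1$~\cite[Theorem 11.115]{Grimmett}. Take $a=\lfloor d/2\rfloor\ge2$ and use $-\log(1-u)\ge2u/(2-u)$. For $d=2a$ and $d=2a+1$ respectively, the condition follows from
\[
\frac{6a}{8a+1}\ge\frac{12}{17}>\log2,\qquad\frac{6a}{8a+5}+\frac3{8a+8}\ge\frac{39}{56}>\log2.
\]

Now let $p=\frac23p_c(d)$. Then $1-p_c(d)=q(1-\rho/2)$, and $\rho\le1/d$ by~\eqref{pcbound}. Condition~\eqref{criterion} reads
\[
\log(1+n\rho)+n\log(1-\rho/2)>0.
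\]
The left-hand side is concave in $\rho$ and vanishes at $0$, so it is enough to consider $\rho=1/d$. There, its exponential is $(3-\frac1d)(1-\frac1{2d})^{2d-1}$. This equals $135/128$ for $d=2$ and $3125/2916$ for $d=3$, and it exceeds $2.75/e>1$ for $d\ge4$.

Condition~\eqref{criterion} is open in $p$ and does not involve $v$. Therefore $p_1(d)<\frac23p_c(d)$.

\section{Arbitrary graphs, with reinfections}\label{SEC:graphs}

We turn to Theorem~\ref{TH:graphs}. Put $s=e^{-2}$. We fix $v>0$ and $p$ such that $q^{1+s}<1-p_c(G)$, and we show that $\lambda_0(p,v)<\infty$. Since
\[
\bigl(1-p(1-s)\bigr)e^{-2s\rho}=q(1+s\rho)e^{-2s\rho}\le qe^{-s\rho}\le q^{1+s},
\]
we can choose $0<a<p(1-s)$ and $0<\gamma<2s\rho$ such that
\[
r:=1-(1-a)e^{-\gamma}>p_c(G).
\]
As $s\rho\,q(e^2-1)=p(1-s)$, we can then choose an integer $L\ge1$ such that
\begin{equation}\label{choiceL}
\frac\gamma2\Bigl(vq(e^2-1)+\frac{e^4}L\Bigr)<vp(1-s).
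\end{equation}
Below, $C$ denotes constants that depend only on $p,v,a,\gamma,L$.

We work in the ball of radius $R\ge2$ around $o$. Let $B$ be the set of sites at distance $R$ from $o$. All processes are frozen when the infection reaches $B$. An edge is \emph{discordant} if exactly one of its endpoints is infected. It \emph{touches} a set if it has at least one endpoint in that set.

\subsection*{First step}
We replace the environment by labels, to be read as conditional probabilities of being available. This is a three-state version of the filtering used by Broman~\cite{Broman}, written as an intertwining in the sense of~\cite{RP}.

Let $\pi\in(0,p)$ be the solution of $v(p-\pi)=\lambda\pi(1-\pi)$. As $\lambda\to\infty$, we have $\pi\to0$ and $\lambda\pi\to vp$. The \emph{labelled chain} has states $(\eta,\ell)$, where $\eta$ is a set of infected sites and each edge $e$ has a label $\ell_e\in\{\pi,p,1\}$. It starts from $\eta=\{o\}$ with all labels equal to $p$, and it has five kinds of moves.
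\begin{enumerate}[label=(M\arabic*)]
\item Each infected site recovers at rate $1$.
\item Each discordant edge $e$ \emph{transmits} at rate $\lambda\ell_e$: its healthy endpoint becomes infected and its label becomes $1$.
\item Each label $1$ becomes $\pi$ at rate $vq/(1-\pi)$.
\item Each label $p$ on a discordant edge becomes $\pi$ at rate $\lambda pq/(p-\pi)$.
\item Each label $\pi$ on a non-discordant edge becomes $p$ at rate $v$.
\end{enumerate}

\begin{lemma}\label{LEM:labels}
At each time, the infected set has the same law in the labelled chain and in the CPDE.
\end{lemma}

\begin{proof}
Let $\mathcal L$ and $\widehat{\mathcal L}$ be the generators of the CPDE and of the labelled chain. Both have finite state spaces. For a function $g(\eta,\omega)$ of the infected set and of the environment, let $\Lambda g(\eta,\ell)$ be its mean when the $\omega_e$ are independent Bernoulli variables with parameters $\ell_e$. This is an affine function of each $\ell_e$, whose slope we denote by $\partial_e\Lambda g$.

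Assume that $\eta\cap B=\emptyset$. The updates of $e$ contribute $v(p-\ell_e)\partial_e\Lambda g$ to $\Lambda\mathcal Lg$. Suppose that $e$ is discordant with healthy endpoint $y$, and let $\ell^e$ be $\ell$ with $\ell_e$ replaced by $1$. Infections through $e$ contribute
\[
\lambda\ell_e\bigl[\Lambda g(\eta\cup\{y\},\ell^e)-\Lambda g(\eta,\ell^e)\bigr],
\]
which is the contribution of (M2) to $\widehat{\mathcal L}\Lambda g$, minus $\lambda\ell_e(1-\ell_e)\partial_e\Lambda g$. Finally, for each of the three labels, the mean drift of $\ell_e$ under (M3)--(M5) is
\[
v(p-\ell_e)-\lambda\ell_e(1-\ell_e)\mathbf 1_{e\text{ discordant}}.
\]
Thus $\Lambda\mathcal L=\widehat{\mathcal L}\Lambda$, both sides being zero at frozen states. So $\Lambda e^{t\mathcal L}=e^{t\widehat{\mathcal L}}\Lambda$, and we apply this to functions of $\eta$ alone.
\end{proof}

\subsection*{Second step}
We define a robust count of the edges with label $1$ that hold the infection. The constraints in the definition limit the damage done by a single recovery, even at a site of large degree.

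Fix a state $(\eta,\ell)$. A \emph{star} consists of a center and of $n\ge1$ edges joining it to \emph{leaves}. Let $i$ and $j$ be its numbers of infected and of healthy sites, center included, so that $i+j=n+1$. The star is \emph{admissible} if $j\le i$, and its \emph{value} is $n-j/L$.

Let $K$ be a set of sites. A \emph{$K$-system} is a possibly empty family of edge-disjoint admissible stars such that
\begin{itemize}
\item all their edges have label $1$ and touch $K$;
\item each site is the center of at most one star, and a leaf of at most $L$ stars.
\end{itemize}
Let $Y(K)$ be the largest total value of a $K$-system, and let $X=e^{-2Y(K)}$. Note that $Y(K)$ is non-decreasing in $K$, in $\eta$ and in the set of edges with label $1$. It vanishes when $\eta=\emptyset$.

We fix an optimal $K$-system $H$ and denote by $N$ its number of edges. We write $b_\pi$, $b_p$ and $b_1$ for the numbers of discordant edges that touch $K$ and have label $\pi$, $p$ and $1$ respectively.

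\begin{lemma}\label{LEM:stars}
For every state and every set $K$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $K_0\subset K\setminus\eta$, then $N\le Y(K)-Y(K_0)+3b_1$.
\item A transmission through an edge $e$ touching $K$ increases $Y(K)$ by at least $1/L$. If $\ell_e\ne1$, it increases $Y(K)$ by at least $1$.
\item The drift of $X$ under (M1) and (M3) is at most $X(AN+Cb_1)$, where
\[
A=\frac{vq}{1-\pi}(e^2-1)+\frac{e^4}L.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
An admissible star has $b=j$ discordant edges if its center is infected, and $b=i$ otherwise. In both cases $j\le b$, and at most $2b$ of its edges have a healthy endpoint.

(a) The first of these bounds gives $N\le Y(K)+b_1$. Every edge of a $K_0$-system has a healthy endpoint, so the second one gives $Y(K_0)\le2b_1$.

(b) Let $e=\{x,y\}$, with $y$ healthy. If $e$ belongs to $H$, its star gains $1/L$. Suppose that it does not, which is always the case when $\ell_e\neq1$. If $y$ is a leaf of $L$ stars, each of them gains $1/L$. Otherwise, we add $e$ and the newly infected leaf $y$ to the star centered at $x$, creating this star if necessary. The star is admissible and gains $1$.

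(c) Call a star of $H$ \emph{fragile} if $j\ge i-1$. A fragile star has $j\ge1$ and $n\le2j\le2b$. Hence the fragile stars contain at most $2b_1$ edges and $3b_1$ sites in total.

A star that is not fragile stays admissible when one of its sites recovers, and it loses $1/L$. When one of its edges is removed, it stays admissible or disappears, and it loses at most $1$. After either event, a fragile star can be made admissible by deleting at most two healthy leaves, unless it had a single edge, in which case we discard it. So it loses at most $3$.

Let $m_z\le L+1$ be the number of stars of $H$ containing $z$, so that $\sum_zm_z\le2N$. If none of these stars is fragile, the recovery of $z$ multiplies $X$ by at most $e^{2m_z/L}\le1+e^4m_z/(2L)$. Otherwise, it multiplies $X$ by at most $e^{6(L+1)}$. The drift under (M1) is thus at most
\[
X\bigl(e^4N/L+3e^{6(L+1)}b_1\bigr).
\]
The drift under (M3) is at most $X\frac{vq}{1-\pi}\bigl((e^2-1)N+2e^6b_1\bigr)$. We conclude by noting that $vq/(1-\pi)\le v$.
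\end{proof}

\subsection*{Third step}
We now make $K$ random. Given the labels, we open the edges independently, with probability $r$ if the label is $p$, and with probability $1-e^{-\gamma}<r$ otherwise. Let $K$ be the set of sites connected to $B$ by open paths, $B$ included. We write $\E_\ell$ for the corresponding expectation, and we set
\[
f(\eta,\ell)=\E_\ell[X].
\]
The next lemma plays the role of the weighted boundary estimate of~\cite{JLM}. We prove it by a convexity argument, which gives the precise constant that we need.

\begin{lemma}\label{LEM:entropy}
If $\eta\cap B=\emptyset$, then $\E_\ell[XN]\le\E_\ell\bigl[X\bigl(\frac\gamma2b_\pi+C(b_p+b_1)\bigr)\bigr]$.
\end{lemma}

\begin{proof}
Let $K_0$ be the set of sites connected to $B$ by open paths that avoid $\eta$. It is determined by the edges that do not touch $\eta$. Given $K_0$, let $e^{-W}$ be the probability that all the edges between $K_0$ and $\eta$ are closed. These edges are discordant and touch $K$, so
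\[
W\le\gamma b_\pi+C(b_p+b_1).
\]
When they are all closed, $K=K_0$. Hence $Z=e^{-2(Y(K)-Y(K_0))}$ satisfies $\E_\ell[Z\mid K_0]\ge e^{-W}$. By concavity of $z\mapsto-z\log z$,
\[
\E_\ell[-Z\log Z\mid K_0]\le-\E_\ell[Z\mid K_0]\log\E_\ell[Z\mid K_0]\le W\,\E_\ell[Z\mid K_0].
\]
We multiply by $e^{-2Y(K_0)}$ and integrate, to get
\[
2\,\E_\ell\bigl[X\,(Y(K)-Y(K_0))\bigr]\le\E_\ell[XW].
\]
Lemma~\ref{LEM:stars}(a) ends the proof.
\end{proof}

\begin{lemma}\label{LEM:super}
If $\lambda$ is large enough, independently of $R$, then $\widehat{\mathcal L}f\le0$.
\end{lemma}

\begin{proof}
Assume that $\eta\cap B=\emptyset$. Move (M5) increases $K$ stochastically, so it does not increase $f$. Moves (M1) and (M3), and transmissions through edges with label $\pi$ or $1$, leave the law of $K$ unchanged. By Lemma~\ref{LEM:stars}, they contribute at most
\[
\E_\ell\Bigl[X\bigl(AN+Cb_1-\lambda(1-e^{-2/L})b_1-\lambda\pi(1-s)b_\pi\bigr)\Bigr].
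\]

It remains to treat (M2) and (M4) for a discordant edge $e$ with label $p$. Let $\ell'$ be $\ell$ with $\ell_e$ replaced by $\pi$, and put
\[
f'=f(\eta,\ell'),\qquad g_e=\E_{\ell'}[X\mathbf 1_{e\text{ touches }K}].
\]
The event that $e$ touches $K$ does not depend on the state of $e$, and outside this event the state of $e$ has no effect on $K$. The percolation associated with $\ell$ is obtained from the one associated with $\ell'$ by forcing $e$ to be open with probability $a$. Consequently,
\[
f(\eta,\ell)\ge f'-ag_e\qquad\text{and}\qquad g_e\ge\E_\ell[X\mathbf 1_{e\text{ touches }K}].
\]
After (M4), the value of $f$ is $f'$. After (M2), it is at most $f'-(1-s)g_e$, by Lemma~\ref{LEM:stars}(b). So these two moves contribute at most
\[
-\lambda g_e\Bigl[p(1-s)-a\Bigl(p+\frac{pq}{p-\pi}\Bigr)\Bigr].
\]
As $\lambda\to\infty$, the bracket tends to $p(1-s)-a>0$.

We add all the contributions and use Lemma~\ref{LEM:entropy}. For some $\delta>0$ independent of $\lambda$ and $R$, and for all large $\lambda$,
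\[
\widehat{\mathcal L}f\le\E_\ell\Bigl[X\Bigl(\bigl(\tfrac\gamma2A-\lambda\pi(1-s)\bigr)b_\pi+(C-\delta\lambda)(b_p+b_1)\Bigr)\Bigr].
\]
By~\eqref{choiceL}, both coefficients are negative when $\lambda$ is large.
\end{proof}

We can now prove Theorem~\ref{TH:graphs}. Fix $\lambda$ as in Lemma~\ref{LEM:super}. Let $\theta>0$ be the probability that $o$ is in an infinite cluster of bond percolation with parameter $r$ on $G$. With a probability $\alpha>0$ that does not depend on $R$, the first move of the labelled chain is a transmission through some edge $\{o,y\}$. All the other edges then still have label $p$, so $f\le1-(1-s)\theta$. As $f$ is superharmonic and equals $1$ when $\eta=\emptyset$, Lemma~\ref{LEM:labels} shows that the frozen CPDE satisfies
\[
\forall t\ge0\qquad\P(\eta_t\ne\emptyset)\ge\alpha(1-s)\theta.
\]
Almost surely, this process eventually dies out or reaches $B$. So it reaches $B$ with probability at least $\alpha(1-s)\theta$, for every $R$. Hence $\lambda_0(p,v)<\infty$, which proves~\eqref{universal}.

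When $p_c(G)$ is close to $1$, we complete~\eqref{universal} with a block argument along a ray, as in~\cite{LR}. Let $o=x_0,x_1,\dots$ be an infinite self-avoiding path, and let $T=1/(v\sqrt q)$. For $k\ge0$ and $j\ge1$, call $(k,j)$ \emph{good} if
\begin{itemize}
\item the edge $\{x_k,x_{k+1}\}$ has an opening mark in $[(j-1)T,jT]$ and no closing mark in $[(j-1)T,(j+1)T]$;
\item infection paths inside this edge go from $(x_k,jT)$ to both its endpoints at time $(j+1)T$.
\end{itemize}
These events are $1$-dependent. As $\lambda\to\infty$, their probability tends to $(1-e^{-p/\sqrt q})e^{-2\sqrt q}$, which does not depend on $v$ and tends to $1$ with $p$. By~\cite{LSS}, there is a universal $p^*<1$ such that, for $p>p^*$ and large $\lambda$, the good pairs dominate a supercritical oriented site percolation. Thus $p_1(G)\le p^*$.

The function $\phi(x)=(1-(1-x)^{1+s})/x$ is decreasing and larger than $1$ on $(0,1)$. So~\eqref{universal} gives $p_c(G)\ge\phi(p^*)\,p_1(G)$, and Theorem~\ref{TH:graphs} holds with $\kappa=1/\phi(p^*)$.

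\section{The immunity zone in high dimension}\label{SEC:curve}

We finally prove Theorem~\ref{TH:curve}. In this section, a \emph{cluster} is a connected component for the available edges, and a site with no available edge is \emph{isolated}.

For $(2d-1)p<1$, we define the \emph{instantaneous process} $\bar\eta$ on $\Zd$ as follows. It starts from the cluster of $o$. When an edge opens between $\bar\eta$ and another cluster, this cluster is added to $\bar\eta$. A site is removed when it meets a recovery mark while being isolated. The same rule is used for moving particles in~\cite{BS,Gracar}.

The edges that are available at some point of a short time interval form a subcritical percolation. So $\bar\eta$ is finite and has finitely many jumps in bounded time. It is always a union of clusters, and $\eta_t\subset\bar\eta_t$ for every $\lambda$.

\subsection*{First step}
We introduce the weights. For $c\in(0,1)$ and $v\ge0$, define $h$ on the non-negative integers by
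\[
h(0)=vce^c,\qquad h(k+1)-h(k)=\frac{\P(N_c>k)}{\P(N_c=k)}\in(0,e^c-1].
\]
Since $k\,\P(N_c=k)=c\,\P(N_c=k-1)$, we have
\begin{equation}\label{harmonic}
\begin{aligned}
c\,\bigl(h(k+1)-h(k)+1\bigr)&=k\,\bigl(h(k)-h(k-1)\bigr)\quad\text{for }k\ge1,\\
vc\,\bigl(h(1)-h(0)+1\bigr)&=h(0).
\end{aligned}
\end{equation}
A site with $k$ available edges receives the weight $h(k)$. A Galton--Watson tree with Poisson$(c)$ offspring, with one extra edge at its root, has mean total weight
\[
\mu=\frac{\E[h(1+N_c)]}{1-c}.
\]
Summing the increments of $h$ gives
\[
\E[h(1+N_c)]=h(0)+\sum_{k\ge0}\frac{\P(N_c\ge k)\,\P(N_c>k)}{\P(N_c=k)}=vce^c+\Sigma(c)-1-c.
\]
Therefore
\begin{equation}\label{sign}
\mu-1=\frac{\Sigma(c)+vce^c-2}{1-c}\quad\text{has the sign of }c-c(v).
\end{equation}

\subsection*{Second step}
We prove immunity for $v>0$ and $p=c/(2d)$ with $c<c(v)$. Note that $(2d-1)p=c-p\le qc$. A Bernoulli$(p)$ variable is dominated by a Poisson$(\rho)$ variable, so the binomial law with parameters $2d-1$ and $p$ is dominated by the law of $N_c$.

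Let $\Phi_t$ be the total weight of $\bar\eta_t$. We observe $\bar\eta$, the states of the edges while they touch it, and the times, but not the outcomes, of the other updates. An edge can stop touching $\bar\eta$ only while it is unavailable. Hence, given the observations, the edges that do not touch $\bar\eta_t$ are independent, and each one is available with probability $0$ or $p$.

Suppose that an edge opens from $x\in\bar\eta_t$ to $y\notin\bar\eta_t$. There are at most $(2d-1)^j$ self-avoiding paths of length $j$ from $y$ that avoid $\bar\eta_t$. Each one is available with probability at most $p^j$. Given that it is, the number of available edges at its last site is dominated by $1+N_c$. As $h$ is increasing, the added cluster has mean weight at most
\[
\sum_{j\ge0}c^j\,\E[h(1+N_c)]=\mu.
\]

We can now bound the drift of $\Phi$ site by site. At a site of $\bar\eta_t$ with $k\ge1$ available edges, openings occur at rate $vp(2d-k)\le vqc$ and closings at rate $vqk$. By~\eqref{harmonic}, this site contributes at most
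\[
vqc\,\bigl(h(k+1)-h(k)+\mu\bigr)-vqk\,\bigl(h(k)-h(k-1)\bigr)=-vqc(1-\mu).
\]
An isolated site contributes at most
\[
vc\,\bigl(h(1)-h(0)+\mu\bigr)-h(0)=-vc(1-\mu).
\]
By~\eqref{sign}, $\mu<1$. Thus
\[
\Phi_t+vqc(1-\mu)\int_0^t|\bar\eta_u|\,du
\]
is a non-negative local supermartingale, and it is almost surely bounded. So $\bar\eta$ dies out, and so does $\eta$ for every $\lambda$. This proves that $p_0(v,d)\ge c(v)/(2d)$.

\subsection*{Third step}
We now fix $w\ge0$ and $c\in(c(w),1)$, and we show that the infection can become large. In this step and in the next one, the speed is $v=w$ if $w>0$, and it is an arbitrary $v>0$ if $w=0$. The dimensions required below do not depend on this choice of $v$.

\begin{lemma}\label{LEM:growth}
There is $\theta>0$ such that, for every integer $M$ and every large enough $n$, the following holds on $\Z^n$ with $p=c/(2n)$. For each speed $v$ as above, there is $\delta>0$ with $e^{-v\delta}\ge3/4$ such that, for all large $\lambda$, with probability at least $\theta$,
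\begin{equation}\label{success}
\text{$M$ sites each stay infected during some time interval of length $\delta$.}
\end{equation}
\end{lemma}

\begin{proof}
We first study a Markov chain on finite forests, which is akin to the herds process of~\cite{SOV}. It starts from a Poisson$(c)$ Galton--Watson tree. Each edge is deleted at rate $1$. Each vertex is joined at rate $c$ to the root of a new independent Poisson$(c)$ tree. Each isolated vertex is deleted at rate $1/w$, or immediately if $w=0$.

Let $\Phi$ be the total weight of the forest, with $h$ and $\mu$ built from $(c,w)$. By~\eqref{harmonic}, each vertex contributes exactly $c(\mu-1)$ to the drift of $\Phi$, and this is positive by~\eqref{sign}. The negative jumps of $\Phi$ are bounded. A forest has fewer edges than vertices, the size of a subcritical Poisson tree has a finite second moment, and $h$ has bounded increments. So the sum of the squared jumps of $\Phi$, weighted by their rates, is at most a constant times the number of vertices.

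With $e^{-u}\le1-u+u^2$ for $u\ge-1$, it follows that $e^{-\alpha\Phi}$ is a supermartingale for small $\alpha>0$. The forest therefore never becomes empty with probability at least
\[
3\theta:=1-\E[e^{-\alpha\Phi_0}]>0.
\]
On this event, it creates infinitely many vertices.

Next, we compare the forest with $\bar\eta$ on $\Z^n$, with time measured in units of $1/v$. If $w=0$, we use instead the smaller process in which isolated sites are removed immediately; its law does not depend on $v$. We reveal new clusters one site at a time. As long as fewer than $M$ sites have been visited, the following hold.
\begin{itemize}
\item Available edges close at rate $q$, which tends to $1$ as $n\to\infty$. Isolated sites are removed as in the forest.
\item Each infected site opens edges to unvisited sites at a rate between $(2n-M)p$ and $2np$, and both tend to $c$.
\item The edges between a new site and the unvisited sites have never been observed. The number of available ones is binomial, and it converges in law to $N_c$.
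\item Edges between two visited sites open at total rate at most $M^2p$. A new site has a second available edge to a visited site with probability at most $Mp$. Both bounds tend to $0$.
\end{itemize}
The forest makes at most $3M$ jumps before it dies or has created $M$ vertices, and its total jump rate is at least $c$ in the meantime. Hence the two processes can be coupled until then with a probability that tends to $1$. So, for large $n$, the process $\bar\eta$ visits $M$ sites with probability at least $2\theta$.

Finally, we fix such an $n$, and $v$. We condition on an environment and on recovery marks for which $\bar\eta$ visits $M$ sites. The recovery marks in $\bar\eta$ and the updates of the edges touching it cut time into intervals, on which $\bar\eta$ and its clusters are constant. We keep the finitely many intervals up to, and including, the first one on which $M$ sites have been visited.

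With a probability that tends to $1$ as $\lambda\to\infty$, infection paths join all ordered pairs of sites of each cluster of $\bar\eta$ during the first half of each of these intervals. In that case, we see by induction that each cluster of $\bar\eta$ meets $\eta$ at the beginning of each interval, and that $\eta=\bar\eta$ on its second half. Choosing $\delta$ small and then $\lambda$ large proves the lemma.
\end{proof}

\subsection*{Fourth step}
We use a small proportion of the coordinates to turn this growth into survival. Fix $\epsilon\in(0,1)$ and an integer $M>8/(\theta c\epsilon)$. For large $d$, let
\[
m=\lfloor\epsilon d\rfloor,\qquad n=d-m,\qquad p=\frac c{2n}.
\]
Take $\delta$ and $\lambda$ from Lemma~\ref{LEM:growth}, with $e^{-\lambda\delta}\le1/4$. In a given time interval of length $\delta$, a given edge has a valid mark with probability at least $pe^{-v\delta}(1-e^{-\lambda\delta})\ge p/2$.

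We split $\Zd$ into the layers $\Z^n\times\{u\}$, $u\in\Z^m$. We accept the layer of $o$ if the process restricted to it satisfies~\eqref{success}. Then, as long as possible, we take an untested layer that is adjacent to an accepted one, and we test it as follows. We look at the $M$ edges that join it to the $M$ sites given by~\eqref{success} in the accepted layer, during the corresponding time intervals. If we find a valid mark, it infects a site of the tested layer. We then accept this layer if the process restricted to it, started from this site at this time, satisfies~\eqref{success}.

Each test uses edges and sites that were never examined. By stationarity, it succeeds with conditional probability at least
\[
\theta\bigl(1-(1-p/2)^M\bigr)\ge\frac{\theta Mp}4\ge\frac{\theta Mc}{8d}>\frac1{\epsilon d},
\]
for large $d$. The site percolation threshold of $\Z^m$ is equivalent to $1/(2\epsilon d)$. So the set of accepted layers dominates the cluster of the origin in a supercritical site percolation, as in~\cite[Lemma 1]{GM}, and the CPDE survives with positive probability.

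We let $d\to\infty$, then $\epsilon\to0$ and $c\to c(w)$. With the convention $p_0(0,d)=p_1(d)$, we obtain
\begin{equation}\label{upper}
\forall w\ge0\qquad\limsup_{d\to\infty}\ 2d\,p_0(w,d)\le c(w).
\end{equation}

\medskip
We can now finish the proofs of Theorems~\ref{TH:curve} and~\ref{TH:main}. By the second step and~\eqref{upper}, the non-increasing functions $2d\,p_0(\cdot,d)$ converge pointwise on $[0,\infty)$ to $c(\cdot)$, which is continuous and positive. Hence $2d\,p_0(v,d)/c(v)$ tends to $1$ uniformly on each interval $[0,v_0]$. For $v\ge v_0$, we use~\eqref{LRfacts}:
\[
\frac{2d\,p_0(v,d)}{c(v)}\le\frac{2d\,\lambda_c(d)}{v\,c(v)}.
\]
The numerator on the right tends to $1$ as $d\to\infty$. By the definition of $c(v)$, the denominator tends to $1$ as $v\to\infty$. This proves Theorem~\ref{TH:curve}.

In particular, $2d\,p_1(d)\ge c_*$ for all $d\geq 2$, and $2d\,p_1(d)\to c_*$. Together with $2d\,p_c(d)\to1$ and Section~\ref{SEC:warm}, this proves Theorem~\ref{TH:main}.

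\end{document}
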